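\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Boundary actions of lattices, shadowing and $C^0$ local semi-rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C24; Secondary 22E40, 37B65}

\begin{abstract}
We give a short proof of the theorem of Connell, Islam, Nguyen and Spatzier that the action of a uniform lattice in a semisimple Lie group on a boundary $G/Q$ is $C^0$-locally semi-rigid. We show that pseudo-orbits of this action are shadowed by orbits, by iterating an operation that halves the error. The proof rests on convexity of the distance in the symmetric space and one derivative computation on $G/Q$. It also bounds the distance from the semi-conjugacy to the identity linearly in the size of the perturbation.
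\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Expansion tends to make a group action stable. Sullivan used this principle to show that convex cocompact Kleinian groups act on their limit sets in a $C^1$-stable way \cite{Sul85}. For uniform lattices of higher rank acting on Furstenberg boundaries, local rigidity is due to Kanai and Katok--Spatzier in the smooth category \cite{Kan96,KS97}, and to Kapovich, Kim and Lee in the Lipschitz category \cite{KKL}.

A perturbation that is only $C^0$-small need not be expanding, and the most one can ask is that it factor onto the original action. Bowden and Mann proved this for boundary actions of fundamental groups of closed negatively curved manifolds \cite{BM22}. Mann--Manning and Mann--Manning--Weisman extended their result to hyperbolic groups \cite{MM,MMW}. Connell, Islam, Nguyen and Spatzier then treated uniform lattices of arbitrary rank \cite{CINS}. Our purpose is to give an elementary proof of their theorem.

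We first fix terminology. Let $\Gamma$ be a uniform lattice in a connected linear semisimple Lie group $G$ without compact factors, and let $Q<G$ be a parabolic subgroup. The \emph{standard action} $\rho_0$ of $\Gamma$ on $F=G/Q$ is left multiplication, and we write $\gamma\xi$ for $\rho_0(\gamma)\xi$. Choose a Riemannian distance $d$ on $F$ and a finite symmetric generating set $S$ of $\Gamma$. Let $d_0$ be the uniform distance between maps $F\to F$. For an action $\rho:\Gamma\to\Homeo(F)$, put
\[
\dist(\rho,\rho_0)=\max_{s\in S}d_0(\rho(s),\rho_0(s)).
\]
The sets $\{\rho:\dist(\rho,\rho_0)<\delta\}$ form a neighborhood basis of $\rho_0$ in the $C^0$ topology. A \emph{$(\rho,\rho_0)$-semi-conjugacy} is a continuous surjection $\varphi:F\to F$ with $\varphi\circ\rho(\gamma)=\rho_0(\gamma)\circ\varphi$ for all $\gamma\in\Gamma$.

\begin{theorem}[Theorem \ref{thm:precise}]\label{thm:main}
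There are a neighborhood $\mathcal U$ of $\rho_0$ and a neighborhood $V$ of $\id$ in $C^0(F,F)$ such that, for each $\rho\in\mathcal U$, the set $V$ contains exactly one $(\rho,\rho_0)$-semi-conjugacy $\varphi_\rho$. Moreover, $\varphi_\rho\to\id$ uniformly as $\rho\to\rho_0$.
\end{theorem}

This is \cite[Theorems 1.1 and 7.1]{CINS}. The original proof builds a perturbed foliation out of barycenters and then applies the quasi-flat theorem of Kleiner--Leeb and Eskin--Farb \cite{KL97,EF97}. Kim recently gave a second proof that the semi-conjugacy exists \cite{Kim26}. It shows by point coding that every meandering-hyperbolic action is locally semi-rigid, and then invokes the theorem of \cite{KKL} that $\rho_0$ is meandering-hyperbolic. Nguyen and Weisman proved the analogous result for Euclidean buildings \cite{NW26}, using codings and the higher rank Morse lemma of \cite{KLP18}.

We need none of these tools. We work instead with \emph{$\delta$-pseudo-orbits} in the sense of \cite{OT}. These are families $(\xi_\gamma)_{\gamma\in\Gamma}$ in $F$ with $d(\xi_{s\gamma},s\xi_\gamma)\le\delta$ for all $s\in S$ and $\gamma\in\Gamma$.

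\begin{theorem}\label{thm:shadow}
There are $\delta_1,C>0$ such that for every $\delta$-pseudo-orbit $(\xi_\gamma)$ with $\delta\le\delta_1$, there is a point $\zeta\in F$ with $d(\xi_\gamma,\gamma\zeta)\le C\delta$ for all $\gamma\in\Gamma$.
\end{theorem}

The passage from shadowing and expansivity to stability is Walters' argument \cite{Wal78}, which Chung and Lee extended to group actions \cite{CL18}. We include it in full. Doucha took the same route for hyperbolic groups \cite{Dou}. His theorem contains the rank one case of Theorem \ref{thm:shadow}, apart from the linear bound. To our knowledge, the higher rank case has not been recorded before.

\subsection*{Outline of the arguments:}
Each point $x$ of the symmetric space $X$ of $G$ determines a visual metric $d_x$ on $F$. A pseudo-orbit gives a map $u:X\to F$ that varies little on the unit ball about each $x$, when measured in $d_x$. This is a coarse form of the nearly horizontal leaves in \cite{BM22,CINS}. We must show that $u$ is close to a constant.

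Move each $x$ a fixed large distance towards $u(x)$, arriving at a point $x'$, and put $u'(x)=u(x')$. By convexity, points at distance at most $1$ arrive at distance at most $2$, however long the step is. So the step increases the variation of $u$ by a factor that is independent of its length. On the other hand, near $u(x)$ the metric $d_x$ is smaller than $d_{x'}$ by a factor as large as we like. Thus $u'$ varies at most half as much as $u$, and the iterates $u,u',u'',\dots$ converge to a constant.

Doucha also follows a pseudo-orbit along geodesic segments, but he concatenates them into quasi-geodesics and applies the Morse lemma. In higher rank, quasi-geodesics heading to the same point of $F$ need not fellow-travel, and this is the main obstacle in the coding approach. The new ingredient here is Lemma \ref{lem:halving}, which avoids the obstacle by comparing two points for a single step only. Playing contraction in a fiber against expansion in the base is a familiar device in invariant section theorems \cite{HPS77}.

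\section{Preliminaries: Symmetric Spaces and Visual Metrics}

\subsection{Setup}
We may assume $Q\ne G$. Let $K<G$ be a maximal compact subgroup, with Cartan decomposition $\mf g=\mf k\oplus\mf p$. Let $X=G/K$ be the symmetric space, with distance $d_X$ and base point $o=eK$. We use only the following standard facts; see \cite[Chapters 1 and 2]{Ebe96}.
\begin{itemize}
\item $X$ is a Hadamard manifold. In particular, $t\mapsto d_X(c_1(t),c_2(t))$ is convex for any two geodesics $c_1,c_2$.
\item The geodesics through $o$ are the curves $\exp(tH)o$ with $H\in\mf p$. For such $H$, the map $\ad H$ is diagonalizable over $\R$.
\item $Q$ is the stabilizer of a point $\xi_0\in\partial_\infty X$, and $Q$ acts transitively on $X$.
\end{itemize}
We identify $F$ with $G\xi_0\subset\partial_\infty X$. By the last fact, $G$ is transitive on $X\times F$, and $K$ is transitive on $F$.

Our theorems do not depend on the choice of $d$ or $S$, except through their constants. Indeed, any two Riemannian distances on $F$ are bi-Lipschitz. Also, if the elements of $S$ are $\Lambda$-Lipschitz on $F$ with $\Lambda\geq 1$, and $w$ is a word of length $m$ in $S$, then any $\delta$-pseudo-orbit satisfies $d(\xi_{w\gamma},w\xi_\gamma)\le m\Lambda^m\delta$. The same estimate applies to $\dist$, because $\dist(\rho,\rho_0)\le\delta$ says exactly that every $\rho$-orbit $(\rho(\gamma)\xi)_{\gamma\in\Gamma}$ is a $\delta$-pseudo-orbit.

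We may therefore take $d$ to be $K$-invariant. Since $\Gamma$ is uniform, we may rescale $d_X$ so that every point of $X$ lies within distance $1$ of $\Gamma o$. We then use the finite symmetric generating set
\[
S=\{s\in\Gamma: d_X(o,so)\le3\}.
\]

\subsection{Visual metrics and geodesic rays}
For $x=go\in X$, define a metric on $F$ by
\[
d_x(\xi,\eta)=d(g^{-1}\xi,g^{-1}\eta).
\]
This is well defined because $d$ is $K$-invariant, and $d_{gx}(g\xi,g\eta)=d_x(\xi,\eta)$ for all $g\in G$ and $x\in X$. The set $\{g\in G:d_X(o,go)\le1\}$ is compact, so its elements have a common Lipschitz constant $L\ge1$ on $(F,d)$. Hence
\begin{equation}\label{eq:L}
d_x\le L\,d_y\qquad\text{whenever } d_X(x,y)\le1.
\end{equation}

Let $\sigma_t(x,\xi)$ be the point at distance $t$ from $x$ on the ray from $x$ to $\xi\in F$. It is continuous and $G$-equivariant in $(x,\xi)$. The distance between two asymptotic rays is convex and bounded, hence non-increasing. Thus
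\begin{equation}\label{eq:convex}
d_X(\sigma_t(x,\xi),\sigma_t(y,\xi))\le d_X(x,y)\qquad\text{for all } t\ge0.
\end{equation}

The next lemma is the usual contraction of a transvection at its attracting fixed point.

\begin{lemma}\label{lem:contract}
There are an integer $T\ge1$ and a number $r>0$ such that the following hold for all $x\in X$ and $\xi\in F$, with $x'=\sigma_T(x,\xi)$.
\begin{enumerate}
\item If $d_{x'}(\xi,\eta_i)\le r$ for $i=1,2$, then $d_x(\eta_1,\eta_2)\le\frac1{4L}\,d_{x'}(\eta_1,\eta_2)$.
\item If $d_x(\xi,\eta)\le r$, then $d_X(x',\sigma_T(x,\eta))\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ is transitive on $X\times F$, we may assume $(x,\xi)=(o,\xi_0)$. Write $\sigma_t(o,\xi_0)=a_to$, where $a_t=\exp(tH)$ and $H\in\mf p$. Let $\mf g=\bigoplus_\mu\mf g_\mu$ be the eigenspace decomposition of $\ad H$. If $Y\in\mf g_\mu$ with $\mu\ge0$, then
\[
d_X(\exp(Y)a_to,\,a_to)=d_X(\exp(e^{-\mu t}Y)o,\,o)
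\]
is bounded for $t\ge0$, so $\exp(Y)$ fixes $\xi_0$. Hence the Lie algebra $\mf q$ of $Q$ contains $\mf g_\mu$ for every $\mu\ge0$.

The element $a_t$ fixes $\xi_0$, and its derivative there is the map induced by $\Ad(a_t)$ on $\mf g/\mf q$. This quotient is spanned by the images of the $\mf g_\mu$ with $\mu<0$, so the derivative tends to $0$ as $t\to\infty$. Choose an integer $T\geq 1$ for which its norm is less than $\frac1{4L}$. For small $r$, the map $a_T$ is then $\frac1{4L}$-Lipschitz on the closed $d$-ball of radius $r$ about $\xi_0$. Applying this to the points $a_T^{-1}\eta_i$ gives (1), since $x'=a_To$. Part (2) follows from the continuity of $\sigma_T(o,\cdot)$ after decreasing $r$.
\end{proof}

We fix $L$, $T$ and $r$ for the rest of the paper.

\section{Shadowing of Pseudo-Orbits}

\subsection{Almost constant maps}
For any map $u:X\to F$, continuous or not, define its \emph{oscillation} by
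\[
\omega(u)=\sup\{d_x(u(x),u(y)): d_X(x,y)\le1\}.
\]
Cutting a geodesic into $n$ pieces of length at most $1$ and using \eqref{eq:L}, we get
\begin{equation}\label{eq:chain}
d_x(u(x),u(y))\le nL^{n-1}\omega(u)\qquad\text{whenever } d_X(x,y)\le n.
\end{equation}
Set $A=TL^{T-1}$ and $\omega_0=r/(A+2L)$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:halving}
Suppose $\omega(u)\le\omega_0$. For $x\in X$, put $x'=\sigma_T(x,u(x))$ and $u'(x)=u(x')$. Then
\[
\omega(u')\le\tfrac12\,\omega(u)\qquad\text{and}\qquad d_x(u(x),u'(x))\le A\,\omega(u)\quad\text{for all }x\in X.
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega(u)$. The second inequality is \eqref{eq:chain} with $n=T$.

For the first, let $d_X(x,y)\le1$ and put $z=\sigma_T(y,u(x))$. By \eqref{eq:convex}, we have $d_X(x',z)\le1$. Since $d_y(u(y),u(x))\le\omega\le r$, Lemma \ref{lem:contract}(2) gives $d_X(y',z)\le1$. Hence $d_X(x',y')\le2$, and \eqref{eq:chain} yields
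\[
d_{x'}(u(x'),u(y'))\le2L\omega\qquad\text{and}\qquad d_{x'}(u(x'),u(x))\le A\omega.
\]
Thus $u(x')$ and $u(y')$ both lie within $(A+2L)\omega\le r$ of $u(x)$ in the metric $d_{x'}$. By Lemma \ref{lem:contract}(1) with $\xi=u(x)$,
\[
d_x(u'(x),u'(y))\le\frac1{4L}\,d_{x'}(u(x'),u(y'))\le\frac\omega2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:constant}
If $\omega(u)\le\omega_0$, then there is $\zeta\in F$ with $d_x(u(x),\zeta)\le2A\,\omega(u)$ for all $x\in X$.
\end{proposition}

\begin{proof}
Put $u_0=u$ and $u_{n+1}=(u_n)'$. By Lemma \ref{lem:halving} and induction,
\[
\omega(u_n)\le2^{-n}\omega(u)\qquad\text{and}\qquad d_x(u_n(x),u_{n+1}(x))\le2^{-n}A\,\omega(u).
\]
So $u_n$ converges pointwise to a map $u_\infty$ with $d_x(u(x),u_\infty(x))\le2A\,\omega(u)$ and $\omega(u_\infty)=0$. By \eqref{eq:chain}, $u_\infty$ is constant.
\end{proof}

\subsection{From pseudo-orbits to almost constant maps}

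\begin{proof}[\bf Proof of Theorem \ref{thm:shadow}]
Put $\delta_1=\omega_0/L$ and $C=1+2AL$. Let $(\xi_\gamma)$ be a $\delta$-pseudo-orbit with $\delta\le\delta_1$. Write $o_\gamma=\gamma^{-1}o$ and $\eta_\gamma=\gamma^{-1}\xi_\gamma$. If $d_X(o_\gamma,o_\beta)\le3$, then $s=\gamma\beta^{-1}$ lies in $S$, so
\begin{equation}\label{eq:near}
d_{o_\gamma}(\eta_\gamma,\eta_\beta)=d(\xi_{s\beta},s\xi_\beta)\le\delta.
\end{equation}
For each $x\in X$, choose $\gamma(x)\in\Gamma$ with $d_X(x,o_{\gamma(x)})\le1$, and set $u(x)=\eta_{\gamma(x)}$. By \eqref{eq:L} and \eqref{eq:near}, we have $\omega(u)\le L\delta\le\omega_0$. Let $\zeta$ be the point given by Proposition \ref{prop:constant}. For $\gamma\in\Gamma$ and $x=o_\gamma$, another use of \eqref{eq:near} gives
\[
d(\xi_\gamma,\gamma\zeta)=d_x(\eta_\gamma,\zeta)\le d_x(\eta_\gamma,u(x))+d_x(u(x),\zeta)\le\delta+2AL\delta=C\delta.\qedhere
\]
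\end{proof}

\section{$C^0$ Local Semi-rigidity of the Standard Action}

We now prove Theorem \ref{thm:main} in the following quantitative form.

\begin{theorem}\label{thm:precise}
There are $\eps_0,\delta_0,C>0$ such that for every action $\rho:\Gamma\to\Homeo(F)$ with $\dist(\rho,\rho_0)\le\delta_0$, there is exactly one $(\rho,\rho_0)$-semi-conjugacy $\varphi_\rho$ with $d_0(\varphi_\rho,\id)\le\eps_0$. It satisfies
\[
d_0(\varphi_\rho,\id)\le C\dist(\rho,\rho_0).
\]
\end{theorem}

Take $C$ and $\delta_1$ from Theorem \ref{thm:shadow}, and put $\eps_0=r/(2L)$ and $\delta_0=\min\{\delta_1,\eps_0/C\}$.

\subsection{Expansivity}

\begin{lemma}\label{lem:expansive}
For every $\zeta\in F$ and $n\ge1$ there is $\gamma\in\Gamma$ such that, for all $\eta\in F$,
\[
d(\gamma\zeta,\gamma\eta)\le2\eps_0\quad\Longrightarrow\quad d(\zeta,\eta)\le2^{-n}r.
\]
In particular, if $d(\gamma\zeta,\gamma\eta)\le2\eps_0$ for all $\gamma\in\Gamma$, then $\zeta=\eta$.
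\end{lemma}

\begin{proof}
Let $x_j=\sigma_{jT}(o,\zeta)$, so that $x_0=o$ and $x_{j+1}=\sigma_T(x_j,\zeta)$. Choose $\gamma$ with $d_X(x_n,\gamma^{-1}o)\le1$. If $d(\gamma\zeta,\gamma\eta)\le2\eps_0$, then $d_{x_n}(\zeta,\eta)\le r$ by \eqref{eq:L}. Applying Lemma \ref{lem:contract}(1) for $j=n-1,\dots,0$ in turn gives $d_{x_j}(\zeta,\eta)\le\frac12d_{x_{j+1}}(\zeta,\eta)\le r$, and the claim follows.
\end{proof}

\subsection{Construction of the semi-conjugacy}

\begin{proof}[\bf Proof of Theorem \ref{thm:precise}]
Suppose $\delta=\dist(\rho,\rho_0)\le\delta_0$. Consider the set
\[
R=\{(\xi,\zeta)\in F\times F:\ d(\rho(\gamma)\xi,\gamma\zeta)\le\eps_0\text{ for all }\gamma\in\Gamma\}.
\]
It is closed, and it is invariant under $(\xi,\zeta)\mapsto(\rho(\beta)\xi,\beta\zeta)$ for every $\beta\in\Gamma$.

\emph{Existence.} For each $\xi\in F$, the family $(\rho(\gamma)\xi)_{\gamma\in\Gamma}$ is a $\delta$-pseudo-orbit. Since $C\delta\le\eps_0$, Theorem \ref{thm:shadow} provides $\zeta$ with $(\xi,\zeta)\in R$ and $d(\xi,\zeta)\le C\delta$. By Lemma \ref{lem:expansive}, no other $\zeta$ has $(\xi,\zeta)\in R$. So $R$ is the graph of a map $\varphi_\rho:F\to F$ with $d_0(\varphi_\rho,\id)\le C\delta\le\eps_0$. This map is equivariant because $R$ is invariant. It is continuous because $R$ is closed and $F$ is compact.

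\emph{Surjectivity.} Given $\zeta\in F$ and $n\ge1$, take $\gamma$ as in Lemma \ref{lem:expansive} and put $\xi=\rho(\gamma)^{-1}(\gamma\zeta)$. Then $\gamma\varphi_\rho(\xi)=\varphi_\rho(\gamma\zeta)$ lies within $\eps_0$ of $\gamma\zeta$, so $d(\zeta,\varphi_\rho(\xi))\le2^{-n}r$. Thus the image of $\varphi_\rho$ is dense. Being compact, it is all of $F$.

\emph{Uniqueness.} Let $\psi$ be a $(\rho,\rho_0)$-semi-conjugacy with $d_0(\psi,\id)\le\eps_0$. For all $\xi$ and $\gamma$,
\[
d(\rho(\gamma)\xi,\gamma\psi(\xi))=d(\rho(\gamma)\xi,\psi(\rho(\gamma)\xi))\le\eps_0.
\]
So the graph of $\psi$ lies in $R$, and $\psi=\varphi_\rho$.
\end{proof}

\begin{remark}
The argument treats all ranks and all parabolic subgroups alike, and $\Gamma$ may be reducible or have torsion. It does not apply to the whole geodesic boundary in higher rank, where semi-rigidity fails \cite[Theorem 1.4]{CINS}. There $a_t$ fixes the boundary of a maximal flat pointwise, so Lemma \ref{lem:contract}(1) has no analogue.
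\end{remark}

\end{document}
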